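\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
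\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\wti}{\widetilde}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title[Vanishing of Ext and Tor over general rings]{Vanishing of Ext and Tor over general short rings and cones over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-trivial fiber product has no Tor-independent pair of modules of infinite projective dimension, and it has only the trivial semidualizing modules. We determine when a very general ring with $h$-vector $(1,e,r)$ shares these properties. For artinian algebras and for cones over curves, the first one fails precisely when $e^2-4r$ is a square. Over the cone on a very general curve, the non-trivial semidualizing modules correspond to line bundles of Brill--Noether number zero, so they are counted by Castelnuovo numbers. We also show that semidualizing modules over very general rings need not come from dualizing complexes by base change of finite flat dimension.
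\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

In this paper, rings are commutative and noetherian, modules are finitely generated, and $k=\mathbb{C}$. Homological statements about a graded ring refer to its localization at the irrelevant maximal ideal. We fix integers $e\geq 3$ and $r\geq 1$, and we consider two families of Cohen--Macaulay graded rings with $h$-polynomial $1+et+rt^2$.
\begin{enumerate}[(1)]
\item Let $V=k^e$, and let $\cG_{e,r}$ be the Grassmannian of subspaces $W\subseteq\Sym^2V$ of codimension $r$. We identify $W$ with the artinian ring
$$R_W:=\Sym V/(W+\Sym^{\geq 3}V).$$
\item Let $\cH_{e,r}$ parametrize the smooth, connected, non-degenerate, projectively normal curves $X\subset\PP^{e+1}$ of genus $r$ with $\HH^1(\cO_X(1))=0$. These have degree $e+r+1$. We identify $X$ with its homogeneous coordinate ring, a normal domain of dimension $2$.
\end{enumerate}
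A point of a variety over $\Qbar$ is \emph{very general} if it lies on no proper closed subvariety defined over $\Qbar$.

Following~\cite{AINS}, a local ring $R$ is \emph{Tor-friendly} if $\Tor^R_i(M,N)=0$ for $i\gg0$ forces $M$ or $N$ to have finite projective dimension. A module $C$ is \emph{semidualizing} if the homothety map $R\to\Hom_R(C,C)$ is bijective and $\Ext^{i}_R(C,C)=0$ for $i\geq 1$. It is \emph{non-trivial} if it is neither free nor dualizing.

Nasseh and Sather-Wagstaff~\cite{NSW} prove that non-trivial fiber products are Tor-friendly, and they deduce that these rings have no non-trivial semidualizing modules. Many other classes of rings are known to be Tor-friendly; see~\cite{AINS,HSV,LM}. On the other side, the familiar non-trivial semidualizing modules are built into their rings, by way of tensor products, trivial extensions, or determinantal equations; see~\cite{Ch,Ge,JLSW,SWcl}. So one might expect such modules to disappear when the defining equations are chosen at random.

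Our first result, which is Theorem~\ref{thmTor} below, shows that this expectation is wrong, and says exactly when.

\begin{thm}\label{thmA}
Let $R$ be a very general member of $\cG_{e,r}$ or of $\cH_{e,r}$.
\begin{enumerate}[\rm(a)]
\item $R$ is Tor-friendly if and only if $e^2-4r$ is not the square of an integer.
\item $R$ has a non-trivial semidualizing module if and only if $e=\lambda+\mu$ and $r=\lambda\mu$ for some integers $\lambda,\mu\geq 2$.
\end{enumerate}
\end{thm}

The numerical obstruction here is due to Huneke, \c{S}ega, and Vraciu~\cite{HSV}; for semidualizing modules see also Gerko~\cite{Ge}. When $r=e-1$, the artinian case follows from a theorem of Conca~\cite{Co}, which yields exact zero-divisors. What is new is that the obstruction is the only one, for all $e$ and $r$.

A curve of genus $\lambda\mu$ is also the setting for Castelnuovo's count of special line bundles. The next result, contained in Theorem~\ref{thmBN}, shows that the two phenomena are the same. Set $\Gamma_*(L):=\bigoplus_{j\in\mathbb Z}\HH^0(X,L(j))$ and
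$$N(\lambda,\mu):=(\lambda\mu)!\prod_{i=0}^{\lambda-1}\frac{i!}{(\mu+i)!}.$$

\begin{thm}\label{thmB}
Let $\lambda,\mu\geq 2$, and let $R$ be the cone over a very general curve $X$ of genus $\lambda\mu$ and degree $(\lambda+1)(\mu+1)$ in $\PP^{\lambda+\mu+1}$. Then $L\mapsto\Gamma_*(L)$ is a bijection from the line bundles on $X$ with $\{h^0(L),h^1(L)\}=\{\lambda,\mu\}$ to the isomorphism classes of non-trivial semidualizing $R$-modules. In total, $R$ has $2+2N(\lambda,\mu)$ semidualizing modules if $\lambda\neq\mu$, and $2+N(\lambda,\lambda)$ if $\lambda=\mu$.
\end{thm}

No curve in $\cH_{\lambda+\mu,\lambda\mu}$ has more, by Corollary~\ref{corMax}. Thus the most general ring in this family is the one richest in semidualizing modules.

Section~\ref{secExt} contains the existence argument, which deforms a module away from a tensor product. The lifting technique is that of Auslander, Ding, and Solberg~\cite{ADS}; the point is to combine it with a grading, which keeps the module from becoming trivial. Section~\ref{secTor} completes the proof of Theorem~\ref{thmA}, and Section~\ref{secBN} treats curves. Section~\ref{secFlat} shows that the deformed modules can lose their connection with tensor products; the following is Theorem~\ref{thmFlat}.

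\begin{thm}\label{thmC}
For $\lambda\geq 19$, a very general $R\in\cG_{2\lambda,\lambda^2}$ has a non-trivial semidualizing module $C$ such that neither $C$ nor its canonical dual has the form $D\otimes^{\mathbf L}_QR$, where $Q\to R$ is a local homomorphism of finite flat dimension and $D$ is a dualizing complex for $Q$.
\end{thm}

For a related instance of a generic fiber behaving worse than a special one, see Lyle and Nasseh~\cite{LN}. Our results do not settle the Auslander--Reiten or Tachikawa conjectures, for which see~\cite{BM}. Indeed, the rings $R_W$ satisfy both, by~\cite{HSV}.

\section{Ext-Vanishing}\label{secExt}

In this section we prove the existence statement in Theorem~\ref{thmA}(b). We write $\beta_i(M)$ for the $i$th Betti number of $M$.

\begin{fact}[\protect{\cite{Ch,Ge,SWcl}}]\label{factSD}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega$, and let $C$ be a semidualizing $R$-module.
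\begin{enumerate}[(1)]
\item $C$ is faithful and maximal Cohen--Macaulay. It is free if it is cyclic or has finite projective dimension.
\item The module $C^\dagger:=\Hom_R(C,\omega)$ is semidualizing, one has $\Tor^R_i(C,C^\dagger)=0$ for $i\geq1$, and the evaluation map $C\otimes_RC^\dagger\to\omega$ is bijective.
\item If $x$ is an $R$-regular sequence, then $C/xC$ is semidualizing over $R/(x)$.
\end{enumerate}
Hence $C$ is non-trivial if and only if $\beta_0(C)\geq2$ and $\beta_0(C^\dagger)\geq 2$, and then $R$ is not Tor-friendly. For graded algebras over a field, being semidualizing is preserved and reflected by field extensions.
\end{fact}

By a \emph{graded family} we mean a smooth irreducible variety $B$ over $\Qbar$ with a finitely generated graded $\cO_B$-algebra $\cR$, such that $\cR_0=\cO_B$ and each $\cR_j$ is locally free. Its fiber at $b\in B(k)$ is denoted $R_b$. The rings $R_W$ form a graded family over $\cG_{e,r}$.

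\begin{fact}\label{factHilb}
When it is non-empty, $\cH_{e,r}$ is smooth and irreducible: it is open in a $\mathrm{PGL}_{e+2}$-torsor over the universal Picard stack of degree $e+r+1$. For $r\geq3$, it follows that the map to the moduli space $\mathcal M_r$ is dominant with geometrically irreducible generic fiber. By Riemann--Roch, the coordinate rings have $h$-polynomial $1+et+rt^2$, and they form a graded family.
\end{fact}

The first lemma is a graded form of the lifting criterion in~\cite{ADS}. We prove it because we need its behavior under arbitrary base change.

\begin{lem}\label{lemLift}
Let $(A,\fa,k)$ be a complete local ring, and let $\cR$ be a finitely generated graded $A$-algebra with $\cR_0=A$ and each $\cR_j$ free over $A$. Let $C$ be a graded semidualizing module over $R:=\cR\otimes_Ak$, with minimal graded free resolution $F$.
\begin{enumerate}[\rm(a)]
\item There is a graded $\cR$-module $\wti C$, with $A$-free components, such that $\wti C\otimes_Ak\cong C$. It has a graded free resolution $\wti F$ with $\wti F\otimes_Ak\cong F$.
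\item Any two such modules $\wti C$ are isomorphic.
\item For every homomorphism $A\to K$ to a field, $\wti C\otimes_AK$ is a semidualizing $\cR\otimes_AK$-module, resolved by $\wti F\otimes_AK$, with the same Hilbert series as $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be a complex of finite free $A$-modules that is bounded on one side. Then $Y$ is the direct sum of a contractible complex and a minimal one. So we have the following principle.
\begin{itemize}
\item[$(*)$] If $Y\otimes_Ak$ has homology only in degree $0$, then $Y$ is homotopy equivalent to a free module in degree $0$.
\end{itemize}

(a) Lift each $F_i$ to a graded free $\cR$-module $\wti F_i$, and lift the differential to a map $\partial$ of internal degree $0$. Suppose that $\partial^2\equiv0$ modulo $\fa^n$ for some $n\geq1$. As $\partial^2$ commutes with $\partial$, its residue modulo $\fa^{n+1}$ is a $2$-cocycle in $\Hom_R(F,F)_0\otimes_k\fa^n/\fa^{n+1}$. Since $\Ext^2_R(C,C)=0$, there is a map $h$ of internal degree $0$, with coefficients in $\fa^n$, such that $\partial^2\equiv\partial h+h\partial$ modulo $\fa^{n+1}$. Then $(\partial-h)^2\equiv0$ modulo $\fa^{n+1}$.

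Each $\Hom_{\cR}(\wti F_i,\wti F_{i-1})_0$ is a finite $A$-module, so these corrections converge and make $\wti F$ a complex. Apply $(*)$ in each internal degree. It shows that $\wti F$ resolves a module $\wti C$ with $A$-free components, and that it remains a resolution after any base change from $A$.

(b) Let $C'$ be another such module. The complex $\Hom_{\cR}(\wti F,C')_0$ reduces to $\Hom_R(F,C)_0$. By $(*)$, the identity of $C$ lifts to a map $\wti C\to C'$. This is bijective, by Nakayama's Lemma in each degree.

(c) The cone of the homothety map $\cR\to\Hom_{\cR}(\wti F,\wti C)$ becomes acyclic modulo $\fa$. By $(*)$, it is contractible over $A$ in each internal degree. So it is still acyclic after tensoring with $K$.
\end{proof}

\begin{prop}\label{propSpread}
Let $(B,\cR)$ be a graded family, and let $b,\eta\in B(k)$ with $\eta$ very general. Given graded semidualizing $R_b$-modules $C_1,\dots,C_s$, there are graded semidualizing $R_\eta$-modules $C_1',\dots,C_s'$ with the same Hilbert series, such that
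$$\dim_k\Hom_{R_\eta}(C'_i,C'_j)_0\leq\dim_k\Hom_{R_b}(C_i,C_j)_0\quad\text{for all } i,j.$$
\end{prop}

\begin{proof}
Let $A$ be the completed local ring of $B\times_{\Qbar}k$ at $b$. It is regular, and its fraction field $K$ contains the function field $\Qbar(B)$. Lemma~\ref{lemLift} provides semidualizing modules $\wti C_i\otimes_AK$ with the required Hilbert series.

A presentation of $\wti C_i$ gives a map of finite free $A$-modules whose kernel, after base change to a field, is the space of degree $0$ homomorphisms from the $i$th module to the $j$th. Its rank over $K$ is at least its rank over $k$. So the stated inequalities hold over $K$.

The modules $\wti C_i\otimes_AK$ are defined over a subfield $K_1\subseteq K$ that is finitely generated over $\Qbar(B)$. The point $\eta$ gives an embedding $\Qbar(B)\to k$. This extends to $K_1$, because $k$ is algebraically closed of infinite transcendence degree. Descending to $K_1$ and then extending scalars to $k$ gives the modules $C'_i$.
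\end{proof}

Next, we exhibit suitable special fibers.

\begin{ex}\label{exSpecial}
Let $\lambda,\mu\geq2$, and set $e=\lambda+\mu$ and $r=\lambda\mu$. Let $Q_1$ and $Q_2$ be the cones over rational normal curves of degrees $\lambda+1$ and $\mu+1$. The ring $Q:=Q_1\otimes_kQ_2$ is Cohen--Macaulay of dimension $4$, with $h$-polynomial
$$(1+\lambda t)(1+\mu t)=1+et+rt^2.$$
By the K\"unneth formula, $\omega_{Q_1}\otimes_kQ_2$ is semidualizing. After a shift, its $h$-polynomial is $(\lambda+t)(1+\mu t)$. By Fact~\ref{factSD}(3), every quotient of $Q$ by a regular sequence of linear forms has a graded semidualizing module with this $h$-polynomial.

Two linear forms from each factor give the member $(k\ltimes k^\lambda)\otimes_k(k\ltimes k^\mu)$ of $\cG_{e,r}$.

The threefold $\operatorname{Proj}Q$ is smooth away from the two rational normal curves. Two general linear forms therefore cut out a smooth curve, by Bertini's Theorem. The quotient ring is Cohen--Macaulay, so this curve is connected and projectively normal. The $h$-polynomial shows that it has genus $r$ and that $\HH^1(\cO(1))=0$. Thus, it is a member of $\cH_{e,r}$.
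\end{ex}

\begin{thm}\label{thmExist}
Let $\lambda,\mu\geq2$. A very general member of $\cG_{\lambda+\mu,\lambda\mu}$ or of $\cH_{\lambda+\mu,\lambda\mu}$ has a non-trivial graded semidualizing module with $h$-polynomial $(\lambda+t)(1+\mu t)$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{propSpread} to Example~\ref{exSpecial}. The lowest non-zero component of the resulting module has dimension $\lambda$. For the ring and its canonical module, the corresponding dimensions are $1$ and $\lambda\mu$. So the module is non-trivial.
\end{proof}

\begin{disc}
The same proof applies to a very general set of $(\lambda+1)(\mu+1)$ points in $\PP^{\lambda+\mu}$. Here the base is the open set of tuples of points that impose independent conditions on quadrics and span the space. The special fiber is a general hyperplane section of the curve in Example~\ref{exSpecial}.
\end{disc}

\begin{disc}
The variety $\cG_{\lambda+\mu,\lambda\mu}$ also contains non-trivial fiber products, namely the rings $R_W$ with $xV\subseteq W$ for some $0\neq x\in V$. These are Tor-friendly by~\cite{NSW}. So the conclusions of~\cite{NSW} do not survive a very general deformation, even one that preserves the Hilbert series.
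\end{disc}

\section{Tor-Vanishing}\label{secTor}

Here we complete the proof of Theorem~\ref{thmA}. The first two lemmas are essentially in~\cite{HSV} and~\cite{Ge}, and we include short proofs of the forms we use. In both, $(R,\m)$ is a local ring with $\m^3=0$, with $\ell(\m/\m^2)=e$, and with $\ell(\m^2)=r$. Recall that if $\soc M\not\subseteq\m M$, then the residue field is a direct summand of $M$.

\begin{lem}\label{lemNum}
Let $M$, $N$ be non-free $R$-modules annihilated by $\m^2$, with $\Tor^R_i(M,N)=0$ for all $i\geq1$. Then $a:=\ell(\m N)/\beta_0(N)$ and $b:=\ell(\m M)/\beta_0(M)$ are positive integers with $a+b=e$ and $ab=r$. Moreover, $\soc R=\m^2$.
\end{lem}

\begin{proof}
Let $F$ be the minimal resolution of $M$, with syzygies $M_i$ and Betti numbers $\beta_i$. Each $M_i$ is non-free, annihilated by $\m^2$, and Tor-independent of $N$. As $N$ is not free, we have $\soc M_i\subseteq\m M_i$.

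For $i\geq1$, the submodule $F_i\otimes\m N$ of $F_i\otimes N$ contains the boundaries and consists of cycles, so it equals both. Thus $F_i\otimes N/\m N\cong F_{i-1}\otimes\m N$ for $i\geq2$. This says that $\beta_i=a\beta_{i-1}$ for $i\geq 2$, which forces $a$ to be a positive integer.

The same argument with the roles exchanged gives $\ell(\m M_i)/\beta_i=\beta_2(N)/\beta_1(N)$ for each $i\geq0$. So this ratio always equals $b$, and it is a positive integer.

Let $i\geq1$. The equality $\ell(M_i)+\ell(M_{i+1})=\beta_i\ell(R)$ now reads $(1+a)(1+b)=1+e+r$. We also have
$$\m^2F_i\subseteq(\soc R)F_i\subseteq\soc M_{i+1}\subseteq\m M_{i+1}\subseteq\m^2F_i.$$
Hence $\soc R=\m^2$ and $r\beta_i=b\beta_{i+1}=ab\beta_i$. The lemma follows.
\end{proof}

\begin{lem}\label{lemSD}
Let $C$ be a non-trivial semidualizing $R$-module. Then $\beta_0(C)+\beta_0(C^\dagger)=e$ and $\beta_0(C)\beta_0(C^\dagger)=r$. If $R$ is standard graded and $C$ is graded, then up to shift the Hilbert series of $C$ is $(\beta_0(C)+t)(1+\beta_0(C^\dagger)t)$.
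\end{lem}

\begin{proof}
Apply Lemma~\ref{lemNum} to the first syzygies $M\subseteq\m F_0$ of $C$ and $N$ of $C^\dagger$. Write $\beta_i=\beta_i(C)$. Since $\soc M\subseteq\m M$, we have $M\cap\m^2F_0=\m M$. Therefore,
$$\ell(\m^2C)=r\beta_0-b\beta_1=b(a\beta_0-\beta_1).$$
This is non-zero because $C$ is faithful. So $b\leq\ell(\m^2C)\leq\ell(\soc C)=\beta_0(C^\dagger)$, and by symmetry $a\leq\beta_0(C)$. On the other hand, Fact~\ref{factSD}(2) gives
$$\beta_0(C)\beta_0(C^\dagger)=\beta_0(\omega)=\ell(\soc R)=ab.$$
Thus, all of these inequalities are equalities.

It follows that $\beta_1=a^2-1$, and so $\ell(C)=a\ell(R)-(1+b)\beta_1=(1+a)(1+b)$. The modules $C/\m C$, $\m C/\m^2C$, and $\m^2C$ therefore have lengths $a$, $ab+1$, and $b$.

In the graded case, $\omega$ is generated in a single degree because $\soc R=R_2$. The evaluation map $C\otimes_RC^\dagger\to\omega$ is a homogeneous isomorphism, so $C$ is generated in a single degree too. This gives the Hilbert series.
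\end{proof}

The remaining case is $r=e-1$, where periodic modules take the place of semidualizing ones. The artinian part of the next proof is Conca's argument~\cite{Co}; see also~\cite{AIS}.

\begin{lem}\label{lemPer}
If $r=e-1$, then no very general member $R$ of $\cG_{e,r}$ or of $\cH_{e,r}$ is Tor-friendly.
\end{lem}

\begin{proof}
The type of $R$ is at least $r\geq2$, so $\pd_R(\omega)=\infty$. It suffices to find a non-free maximal Cohen--Macaulay module $M$ with $\Ext^i_R(M,R)=0$ for $i\geq1$. Indeed, the complex $\mathbf R\!\Hom_R(M\otimes^{\mathbf L}_R\omega,\omega)\simeq\mathbf R\!\Hom_R(M,R)$ is then bounded, and so $\Tor^R_i(M,\omega)=0$ for $i\gg0$.

In the artinian case, the pairs $(W,x)\in\cG_{e,r}\times\PP^{e-1}$ with $x^2\in W$ form an irreducible variety. It surjects onto $\cG_{e,r}$, since $e-1$ quadrics in $\PP^{e-1}$ have a common zero. The open condition $x(R_W)_1=(R_W)_2$ holds for the ring $k[x]/(x^2)\otimes_k(k\ltimes k^{e-1})$. So a very general $R$ has a linear form $x$ with $x^2=0$ and $xR_1=R_2$. Counting dimensions gives $(0:x)=(x)$, and we take $M=R/(x)$.

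A curve $X\in\cH_{e,r}$ has degree $2r+2$. Let $L$ be a general line bundle of degree $r+1$, and set $L':=L^{-1}(1)$. Both $L$ and $L'$ are base-point-free, with $h^0=2$ and $h^1=0$. Consider the exact sequence
$$0\to L^{-1}\to\cO_X^2\to L\to0.$$
It stays exact under $\Gamma_*$. For twists $j<0$ this holds because $\HH^0(L(j))=0$, for $j=0$ by construction, and for $j\geq1$ because $\HH^1(L^{-1}(j))=0$. The same is true for $L'$. So the non-free modules $M=\Gamma_*(L)$ and $\Gamma_*(L')$ are syzygies of each other, up to shift. The two sequences of bundles are self-dual, so the resulting sequences of modules stay exact under $\Hom_R(-,R)$. Thus $\Ext^i_R(M,R)=0$ for $i\geq1$.
\end{proof}

\begin{thm}\label{thmTor}
Let $R$ be a very general member of $\cG_{e,r}$ or of $\cH_{e,r}$. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $R$ is not Tor-friendly.
\item There are positive integers $\lambda,\mu$ with $e=\lambda+\mu$ and $r=\lambda\mu$.
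\item $e^2-4r$ is the square of an integer.
\end{enumerate}
Moreover, $R$ has a non-trivial semidualizing module if and only if \textup{(ii)} holds with $\lambda,\mu\geq2$.
\end{thm}

\begin{proof}
The equivalence of (ii) and (iii) is the quadratic formula. Theorem~\ref{thmExist}, Fact~\ref{factSD}, and Lemma~\ref{lemPer} show that (ii) implies (i).

Let $x$ be a linear system of parameters for $R$, empty in the artinian case, and set $\overline R=R/(x)$. Assume (i), witnessed by $M$ and $N$. Passing to syzygies, we may take these modules to be maximal Cohen--Macaulay. Then the complex
$$M/xM\otimes^{\mathbf L}_{\overline R}N/xN\simeq(M\otimes^{\mathbf L}_RN)\otimes^{\mathbf L}_R\overline R$$
has bounded homology. Lemma~\ref{lemNum} applies to high syzygies of $M/xM$ and $N/xN$ over $\overline R$, and it yields (ii).

A non-trivial semidualizing $R$-module reduces to one over $\overline R$. So the last assertion follows from Lemma~\ref{lemSD} and Theorem~\ref{thmExist}.
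\end{proof}

\section{Brill--Noether Theory}\label{secBN}

In this section $\lambda,\mu\geq2$ and $\cH:=\cH_{\lambda+\mu,\lambda\mu}$. Curves $X\in\cH$ have genus $g=\lambda\mu$ and degree $d=(\lambda+1)(\mu+1)$. We say that a line bundle $L$ on $X$ has \emph{type} $(a,b)$ if $h^0(L)=a$ and $h^1(L)=b$. Its degree is then $g-1+a-b$.

\begin{fact}\label{factBN}
A general curve of genus $\lambda\mu$ has exactly $N(\lambda,\mu)=N(\mu,\lambda)$ line bundles of type $(\lambda,\mu)$. This is Castelnuovo's count, proved by Griffiths and Harris~\cite{GH}. Eisenbud and Harris~\cite{EH} prove that monodromy permutes these line bundles transitively. That is, they form an irreducible finite cover of a dense open subset of $\mathcal M_{\lambda\mu}$.
\end{fact}

\begin{lem}\label{lemLine}
Let $R$ be the cone over any $X\in\cH$. Every non-trivial semidualizing $R$-module is isomorphic to $\Gamma_*(L)$ for a unique line bundle $L$ of type $(\lambda,\mu)$ or $(\mu,\lambda)$.
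\end{lem}

\begin{proof}
A semidualizing module $C$ is maximal Cohen--Macaulay, and it is free of rank $1$ on the regular locus. So it is reflexive of rank $1$. The class group of the local ring at the vertex is $\operatorname{Pic}(X)/\langle\cO_X(1)\rangle$; see~\cite[\S10]{Fo}. Thus $C\cong\Gamma_*(L)$ for some $L$, which we twist so that $\Gamma_*(L)$ begins in degree $0$.

Apply Lemma~\ref{lemSD} to an artinian reduction. It shows that the $h$-polynomial of $\Gamma_*(L)$ is $a+(ab+1)t+bt^2$, where $\{a,b\}=\{\lambda,\mu\}$. Hence $h^0(L)=a$, and $h^0(L(j))=dj+a-b$ for $j\geq1$. So $\chi(L)=a-b$, which means that $h^1(L)=b$.

Line bundles of the two types have degrees strictly between $0$ and $d$. Hence none is a twist of another by a non-zero power of $\cO_X(1)$, and uniqueness follows.
\end{proof}

\begin{thm}\label{thmBN}
Let $R$ be the cone over a very general $X\in\cH$. For every line bundle $L$ of type $(\lambda,\mu)$ or $(\mu,\lambda)$, the module $\Gamma_*(L)$ is a non-trivial semidualizing $R$-module. These modules are pairwise non-isomorphic, and there are no others. In particular, the number of semidualizing $R$-modules is $2+2N(\lambda,\mu)$ if $\lambda\neq\mu$, and $2+N(\lambda,\lambda)$ if $\lambda=\mu$.
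\end{thm}

\begin{proof}
By Theorem~\ref{thmExist} and the proof of Lemma~\ref{lemLine}, there is a line bundle $L_0$ of type $(\lambda,\mu)$ such that $\Gamma_*(L_0)$ is a non-trivial semidualizing module.

The point $X$ embeds $K_0:=\Qbar(\cH)$ in $k$, and $X$ is defined over $K_0$. Its image in $\mathcal M_g$ is very general, so Fact~\ref{factBN} applies to it. The generic fiber of $\cH\to\mathcal M_g$ is geometrically irreducible by Fact~\ref{factHilb}. So the cover in Fact~\ref{factBN} remains irreducible when pulled back to $K_0$.

Consequently, every line bundle $L$ of type $(\lambda,\mu)$ has the form $L_0^\sigma$ for some $\sigma\in\operatorname{Aut}(k/K_0)$. The automorphism $\sigma$ induces an automorphism of the ring $R$ that carries $\Gamma_*(L_0)$ to $\Gamma_*(L)$. Being a non-trivial semidualizing module is invariant under ring automorphisms, so $\Gamma_*(L)$ is one. The argument for type $(\mu,\lambda)$ is symmetric.

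Lemma~\ref{lemLine} and Fact~\ref{factBN} give the remaining assertions. The summand $2$ accounts for $R$ and $\omega$.
\end{proof}

\begin{cor}\label{corMax}
For every $X\in\cH$, the cone over $X$ has at most the number of semidualizing modules given in Theorem~\ref{thmBN}.
\end{cor}

\begin{proof}
Let $L_1,\dots,L_s$ be distinct line bundles of the same type such that each $\Gamma_*(L_i)$ is a non-trivial semidualizing module. For $i\neq j$, we have
$$\Hom_R(\Gamma_*(L_i),\Gamma_*(L_j))_0=\HH^0(L_i^{-1}\otimes L_j)=0.$$
Proposition~\ref{propSpread} then gives $s$ pairwise non-isomorphic graded semidualizing modules over a very general cone, all with the same Hilbert series. So $s\leq N(\lambda,\mu)$. Now apply Lemma~\ref{lemLine}.
\end{proof}

\begin{ex}
The cone over a very general curve of genus $6$ and degree $12$ in $\PP^6$ has exactly $12$ semidualizing modules. They are $R$, $\omega$, the five pencils of degree $4$, and the five nets of degree $6$. For genus $9$ and degree $16$ in $\PP^7$, the number is $44$. Neither is a power of $2$; compare the question in~\cite{SWlow}.

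The number $N(\lambda,\lambda)$ is $(\lambda^2)!$ divided by a product of $\lambda^2$ integers, each less than $2\lambda$. So it is at least $(\lambda/6)^{\lambda^2}$. Thus the number of semidualizing modules over a normal surface singularity can grow faster than any exponential function of the embedding dimension.
\end{ex}

\section{Base Change}\label{secFlat}

The modules in Example~\ref{exSpecial} are base changes of canonical modules along homomorphisms of finite flat dimension. In this section we show that deformation can destroy this property.

Let $R=P/I$ be a minimal Cohen presentation of an artinian local ring containing $\mathbb Q$. So $(P,\n)$ is a complete regular local ring with $I\subseteq\n^2$, and such a presentation is unique up to isomorphism. Given an $R$-module $C$, lift the first two differentials of its minimal resolution to matrices $\wti\partial_1,\wti\partial_2$ over $P$. The entries of $\wti\partial_1\wti\partial_2$ lie in $I$. Their span $\Sigma(C)\subseteq I/\n I$ does not depend on the bases or the lifts. We call $C$ \emph{full} if $\Sigma(C)=I/\n I$.

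\begin{lem}\label{lemFull}
Let $Q\to R$ be a local homomorphism of finite flat dimension, and let $D$ be a dualizing complex for $Q$. If $D\otimes^{\mathbf L}_QR$ is isomorphic to a full module $C$, then $C$ is dualizing.
\end{lem}

\begin{proof}
Using a Cohen factorization~\cite{AFH}, we may assume that $Q$ is complete, that $Q\to R$ is surjective, and that $\pd_Q(R)<\infty$. Let $Q=P'/J$ be a minimal Cohen presentation, and write $R=P'/I'$. Choose $x=x_1,\dots,x_c$ in $I'$ mapping to a basis of the image of $I'$ in $\m_{P'}/\m_{P'}^2$. With $P:=P'/(x)$, we obtain a minimal Cohen presentation $R=P/I$.

The minimal resolution of $C$ is obtained from that of $D$ by tensoring with $R$. So we may choose $\wti\partial_1\wti\partial_2$ to have entries in $JP$. Since $C$ is full, it follows that $I=JP$. That is, $R=Q/(x)$, and the elements $x_i$ are linearly independent in $\m_Q/\m_Q^2$.

We claim that $(x)$ is generated by a $Q$-regular sequence. If $c>0$, then $(x)$ is a non-zero ideal of finite projective dimension, so it has positive grade. By prime avoidance, it contains a regular element outside $\m_Q^2$, which we may take to be $x_1$. Nagata's theorem~\cite[Theorem~2.2.3]{Av} gives $\pd_{Q/(x_1)}(R)<\infty$, and the claim follows by induction on $c$.

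Thus $D\otimes^{\mathbf L}_QR$ is a shift of $\mathbf R\!\Hom_Q(R,D)$, which is dualizing.
\end{proof}

To produce full modules, we twist one tensor factor by the other. Write $V=V_1\oplus V_2$ with $\dim V_i=\lambda$, and set $S_i=k\ltimes V_i$. For a linear map $c\colon\Sym^2V_1\to V_1\otimes V_2$, define
$$W_c:=\Sym^2V_2+\operatorname{span}\{vv'-c(v,v')\mid v,v'\in V_1\}.$$
The ideal generated by $W_c$ contains all cubics. The ring $R_c:=R_{W_c}$ is free over $S_2$ on $k\oplus V_1$. Let $C_c:=\Hom_{S_2}(R_c,S_2)$, shifted to begin in degree $0$. It is generated by $V_1^*$, where a functional $\varphi\in V_1^*$ is extended $S_2$-linearly with $\varphi(1)=0$. For $c=0$, we recover $R_0=S_1\otimes_kS_2$ and $C_0=\omega_{S_1}\otimes_kS_2$.

\begin{lem}\label{lemTwist}
If $\lambda\geq19$, then there is a map $c$ such that $C_{\tau c}$ is full for every non-zero $\tau$ in any extension field of $k$.
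\end{lem}

\begin{proof}
First let $c$ be arbitrary. Fix a basis $(y_a)$ of $V_2$, and write $c=\sum_ac_a\otimes y_a$. For $\varphi\in V_1^*$ and $v\in V_1$, set $\varphi^a_v:=\varphi(c_a(v,-))\in V_1^*$. If $\varphi(v)=0$, then the linear relation $v\varphi=\sum_ay_a\varphi^a_v$ holds in $C_c$.

Suppose that $\varphi$ vanishes on $v$, on $v'$, and on every $c_a(v,v')$. Then $\varphi^a_{v'}(v)=0$ for each $a$. Working in $P\otimes_kV_1^*$ modulo the submodule generated by these linear relations, we have
$$vv'\otimes\varphi\equiv\sum_{a,b}y_ay_b\otimes(\varphi^a_{v'})^b_v
\qquad\text{and}\qquad
c(v,v')\otimes\varphi\equiv\sum_{a,b}y_ay_b\otimes\varphi^b_{c_a(v,v')}.$$
Subtracting gives an element of $W_c\otimes V_1^*$ that lies in the image of $\wti\partial_1$. A preimage of it reduces to an element of $\ker\partial_1=\operatorname{im}\partial_2$, so its components lie in $\Sigma(C_c)$. Evaluating at $v''\in V_1$, we find that $\Sigma(C_c)$ contains
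\begin{equation}\label{eqComp}
\varphi(v'')\bigl(vv'-c(v,v')\bigr)-\sum_{a,b}y_ay_b\,\varphi\Bigl(c_a\bigl(v',c_b(v,v'')\bigr)-c_b\bigl(c_a(v,v'),v''\bigr)\Bigr).
\end{equation}

Now set $m=\lfloor(\lambda-1)/3\rfloor\geq6$, so that $3m+1\leq\lambda\leq\binom{m+1}{2}\leq m^2$. Choose a basis of $V_1$ containing distinct elements $u$ and $x_i,z_i,w_i$ for $1\leq i\leq m$. Choose two spanning families $(\alpha_{ij})_{i\leq j}$ and $(\gamma_{ls})_{l,s}$ of $V_2$, with indices between $1$ and $m$. Define
$$c(x_i,x_j)=u\otimes\alpha_{ij},\qquad c(u,z_l)=\sum_sw_s\otimes\gamma_{ls},$$
and let $c$ vanish on all other pairs of basis vectors.

For $(v,v',v'',\varphi)=(x_i,x_j,z_l,w_s^*)$, the element~\eqref{eqComp} is $\alpha_{ij}\gamma_{ls}$. Hence $\Sym^2V_2\subseteq\Sigma(C_c)$. For any basis vectors $v,v'$, choose $x_i\notin\{v,v'\}$, and take $\varphi=x_i^*$ and $v''=x_i$. Then~\eqref{eqComp} is $vv'-c(v,v')$. So $\Sigma(C_c)=W_c$. Scaling $c$ by $\tau$ does not affect this argument.
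\end{proof}

\begin{thm}\label{thmFlat}
Let $\lambda\geq19$, and let $R\in\cG_{2\lambda,\lambda^2}$ be very general. Then $R$ has a non-trivial semidualizing module $C$ such that $C$ and $C^\dagger$ are full. Consequently, neither is the base change of a dualizing complex along a local homomorphism of finite flat dimension.
\end{thm}

\begin{proof}
Let $A$ be the completed local ring of $\cG_{2\lambda,\lambda^2}$ at $W_0$, with fraction field $K$. Let $\wti W\subseteq A\otimes_k\Sym^2V$ be the tautological submodule. It generates all cubics, since $W_0$ does. Let $\wti C$ and $\wti F$ be the lifts of $C_0$ and of its minimal resolution, as in Lemma~\ref{lemLift}.

The minimal resolution of $C_0$ is linear. So the first two differentials of $\wti F$ are matrices of linear forms over $A$, and the entries of their product lie in $\wti W$. These entries define a map $\theta$ from a finite free $A$-module to $\wti W$. For any homomorphism from $A$ to a field $K'$, the module $\wti C\otimes_AK'$ is full if and only if $\theta\otimes_AK'$ is surjective.

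Take $c$ as in Lemma~\ref{lemTwist}. The family $W_{\tau c}$ defines a local homomorphism $A\to k[\![\tau]\!]$. By Lemma~\ref{lemLift}(b), we have $\wti C\otimes_Ak[\![\tau]\!]\cong C_{\tau c}$. So $\theta$ is surjective over $k(\!(\tau)\!)$. Thus it has a non-zero maximal minor, and $\wti C\otimes_AK$ is full.

The module $\Hom_A(\wti C,A)$ is, up to shift, the lift of $C_0^\dagger\cong S_1\otimes_k\omega_{S_2}$. The same argument with $V_1$ and $V_2$ exchanged shows that $(\wti C\otimes_AK)^\dagger$ is full.

Fullness is unaffected by field extensions. So the descent and embedding in the proof of Proposition~\ref{propSpread} produce a semidualizing $R$-module $C$ with $C$ and $C^\dagger$ full. It is non-trivial as in Theorem~\ref{thmExist}. Lemma~\ref{lemFull} gives the last assertion.
\end{proof}

Our method treats the groups $\Ext^i_R(C,C)$ at a very general point all at once, but it does not show that their vanishing is a Zariski open condition. We also have no artinian counterpart of Fact~\ref{factBN}. This leaves two problems.

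\begin{question}
Do Theorems~\ref{thmA} and~\ref{thmB} hold on dense Zariski open subsets of $\cG_{e,r}$ and $\cH_{e,r}$?
\end{question}

\begin{question}
How many semidualizing modules does a very general member of $\cG_{\lambda+\mu,\lambda\mu}$ have?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADS} M.~Auslander, S.~Ding, and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{Av} L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol.~166, Birkh\"auser, Basel, 1998, pp.~1--118.

\bibitem{AFH} L.~L.~Avramov, H.-B.~Foxby, and B.~Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

\bibitem{AINS} L.~L.~Avramov, S.~B.~Iyengar, S.~Nasseh, and K.~Sather-Wagstaff, \emph{Persistence of homology over commutative noetherian rings}, J. Algebra \textbf{610} (2022), 463--490.

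\bibitem{AIS} L.~L.~Avramov, S.~B.~Iyengar, and L.~M.~\c{S}ega, \emph{Free resolutions over short local rings}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 459--476.

\bibitem{BM} B.~B\"ohmler and R.~Marczinzik, \emph{Tor and Ext vanishing results for commutative Artinian rings}, preprint (2026), arXiv:2608.09701.

\bibitem{Ch} L.~W.~Christensen, \emph{Semi-dualizing complexes and their Auslander categories}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1839--1883.

\bibitem{Co} A.~Conca, \emph{Gr\"obner bases for spaces of quadrics of low codimension}, Adv. in Appl. Math. \textbf{24} (2000), 111--124.

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Irreducibility and monodromy of some families of linear series}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 65--87.

\bibitem{Fo} R.~M.~Fossum, \emph{The divisor class group of a Krull domain}, Springer-Verlag, New York, 1973.

\bibitem{Ge} A.~Gerko, \emph{On the structure of the set of semidualizing complexes}, Illinois J. Math. \textbf{48} (2004), 965--976.

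\bibitem{GH} P.~Griffiths and J.~Harris, \emph{On the variety of special linear systems on a general algebraic curve}, Duke Math. J. \textbf{47} (1980), 233--272.

\bibitem{HSV} C.~Huneke, L.~M.~\c{S}ega, and A.~N.~Vraciu, \emph{Vanishing of Ext and Tor over some Cohen-Macaulay local rings}, Illinois J. Math. \textbf{48} (2004), 295--317.

\bibitem{JLSW} D.~A.~Jorgensen, G.~J.~Leuschke, and S.~Sather-Wagstaff, \emph{Presentations of rings with non-trivial semidualizing modules}, Collect. Math. \textbf{63} (2012), 165--180.

\bibitem{LM} J.~Lyle and J.~Monta\~no, \emph{Extremal growth of Betti numbers and trivial vanishing of (co)homology}, Trans. Amer. Math. Soc. \textbf{373} (2020), 7937--7958.

\bibitem{LN} J.~Lyle and S.~Nasseh, \emph{A counterexample to the localization problem for AB rings}, preprint (2026), arXiv:2609.00754.

\bibitem{NSW} S.~Nasseh and S.~Sather-Wagstaff, \emph{Vanishing of Ext and Tor over fiber products}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4661--4674.

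\bibitem{SWcl} S.~Sather-Wagstaff, \emph{Semidualizing modules and the divisor class group}, Illinois J. Math. \textbf{51} (2007), 255--285.

\bibitem{SWlow} S.~Sather-Wagstaff, \emph{Lower bounds for the number of semidualizing complexes over a local ring}, Math. Scand. \textbf{110} (2012), 5--17.

\end{thebibliography}

\end{document}
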